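\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Rigid quasiperiodicity and stability of excitable wave trains in undulated channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study trains of excitation fronts in channels with Dirichlet walls. Simulations have shown that undulated walls freeze such trains into spatially quasiperiodic patterns, and an analogy with the circle map has suggested that mode locking and chaos should follow. Assuming that the trains of the straight channels are stable, we prove for the full reaction-diffusion equations that the frozen pattern exists, is locally unique and is nonlinearly stable. The walls must have small slope, but their amplitude need not be small and they need not be periodic. For periodic walls the return map is exactly conjugate to a rigid rotation at every pacing period, and there are no Arnold tongues. A separate argument excludes locking and chaos of the return map at any strength of the modulation, provided that the fronts neither stall nor jump.
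\end{abstract}

\maketitle

Waves in excitable media carry signals along nerves, across the heart and through chemical reactors \cite{meron}. They usually travel in confined regions, and the shape of the region can be as important as the kinetics. Corrugated tubes slow fronts down or block them, and a bottleneck can delete a fraction of the pulses of a train \cite{martens}. Even stationary states can become spatially chaotic between undulated walls \cite{eguiluz}.

Sendi\~na-Nadal {\it et al.} \cite{source} found a boundary effect of this kind for moving fronts. They paced an Oregonator medium at one end of a sinusoidal channel and observed a pattern that is periodic in time and quasiperiodic in space. They described it by a return map for the positions of consecutive fronts, obtained by assuming that each front adopts the speed it would have in a straight channel of the local width. The resemblance to a circle map led them to expect the whole repertoire of forced oscillators, including chaos. Their approximate map is a rotation in an auxiliary variable, but this does not decide the question, since an arbitrarily small correction to a rotation can lock it.

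Rigorous theory has so far dealt with other situations. In periodic media it covers scalar fronts \cite{bh}, travelling pulses under rapid modulation \cite{msu}, and stationary fronts and pulses \cite{bengel}. Modulations of wave trains \cite{hk,dsss}, their defects \cite{defects} and their nonlinear stability \cite{schneider,jz,derijk} are well understood in homogeneous media. We know of no proof that the patterns of Ref.~\cite{source} exist or are stable.

In this Letter we give such a proof for gently sloping walls, starting from the stability of the trains in straight channels. We justify the adiabatic map with a uniform error bound, and we remove its restriction to small amplitudes and to sinusoidal walls. We also show that the expected circle-map phenomena do not occur. The reason is that the walls do not break the invariance under time translations, so there is nothing to which the phase of the train could lock. Finally, we exhibit an excitable medium that satisfies our assumptions.

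We consider the system
\begin{equation}
{\cal N}(u)\equiv\partial_tu-D\nabla^2u-F(u)=0,\qquad
D=\begin{pmatrix}D_1&0\\0&0\end{pmatrix},\qquad
F(u)=\begin{pmatrix}f(u_1,u_2)\\ g(u_1)-\gamma u_2\end{pmatrix}.
\label{model}
\end{equation}
The vector $u_1$ contains the diffusing species, the first of which we call the activator, and $u_2$ contains the immobile ones, if there are any. The matrix $D_1$ is diagonal and positive, $\gamma>0$, and $f$ and $g$ are smooth near the range of the solutions considered. The Oregonator of Ref.~\cite{source} has this form.

The channel is $y_0(x)<y<y_1(x)$, its width is $w=y_1-y_0$, and $u_1$ takes a fixed constant value on the walls. We measure the modulation by
\begin{equation}
\delta=\max_{i=0,1}\ \sup_x\ \max\left(|y_i'|,|y_i''|,|y_i'''|\right).
\end{equation}
For sinusoidal walls of amplitude $d$ and wavenumber $k\le1$, $\delta$ is at most the forcing strength $kd$ of Ref.~\cite{source}. In the coordinate $z=(y-y_0)/w\in[0,1]$, the Laplacian is $\partial_x^2+w^{-2}\partial_z^2$ plus a second-order operator whose coefficients are $O(\delta)$ in $C^1$. A solution is called frozen if it has the pacing period $T=2\pi/\omega$ in time.

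In a straight channel a train has the form $U(z,\theta)$ with $\theta=\kappa x-\omega t$, and its fronts move at the speed $c=\omega/\kappa$. Perturbations $e^{\lambda t+\nu x}V(z,\theta)$, with $V$ $2\pi$-periodic in $\theta$ and $V_1=0$ on the walls, obey $\lambda V={\cal L}_\nu V$, where
\begin{equation}
{\cal L}_\nu=D\left[(\nu+\kappa\partial_\theta)^2+w^{-2}\partial_z^2\right]+\omega\partial_\theta+F'(U).
\end{equation}
We assume that for $(w,\omega)$ in a compact rectangle there is a smooth family of trains, with $\kappa>0$ and least period $2\pi$ in $\theta$, that are stable in the usual diffusive sense \cite{dsss}:

\medskip\noindent
(H) {\it For real $\xi\notin\kappa\mathbb Z$ the spectrum of ${\cal L}_{i\xi}$ lies in ${\rm Re}\,\lambda<0$. The same is true of ${\cal L}_0$, apart from the algebraically simple eigenvalue $0$ with eigenfunction $U_\theta$. This eigenvalue continues as $\lambda=-c_g\nu+b\nu^2+O(\nu^3)$ with $c_g>0$ and $b>0$.}
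\medskip

\noindent
Here $c_g=(\partial\kappa/\partial\omega)^{-1}$ is the group velocity. Multiplying $V$ by $e^{in\theta}$ shows that the spectrum of ${\cal L}_{\nu+in\kappa}$ is that of ${\cal L}_\nu$ shifted by $-in\omega$. To mark the fronts we also assume that the activator on the axis $z=1/2$ crosses a fixed level transversally at $\theta=0$. We write $x_n$ for the positions of these crossings in a snapshot, and $a_n$ for the maximum of the activator on the axis between $x_{n-1}$ and $x_n$. In a straight channel $a_n$ is a constant $h(w)$.

Let us state the results, beginning with strong modulation. When the walls have period $\Lambda$, the quasiperiodic patterns are those of the form
\begin{equation}
u=W(x,z,Kx-\omega t),
\label{torus}
\end{equation}
with $W$ $\Lambda$-periodic in its first argument and $2\pi$-periodic and nonconstant in its last. The first result uses neither (H) nor a bound on $\delta$.

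\medskip\noindent
(I) {\it Let the walls have period $\Lambda$. Suppose that a frozen pattern on $x\ge0$ has one front per period, moving along a $C^1$ path with speed between two positive constants $c_-$ and $c_+$. Suppose also that it has a return map, that is, a map $\Pi$ with $\Pi(x+\Lambda)=\Pi(x)+\Lambda$ and $x_{n+1}=\Pi(x_n)$ in every snapshot. Then $\Pi$ is conjugate to a rigid rotation by a bi-Lipschitz change of coordinate. Moreover, along any smooth family of solutions (\ref{torus}), $dK/d\omega\ne0$ at every member whose linearized equation keeps bounded perturbations bounded.}
\medskip

Thus the return map has neither attracting cycles nor chaos, and linearly stable patterns never form a plateau of the mean wavenumber $K$.

For weak modulation we can construct the pattern. Assume (H), let $(w(x),\omega)$ stay in the rectangle, and let $\delta\le\delta_0$. The threshold $\delta_0>0$ and all the constants below depend only on Eq.~(\ref{model}) and on the straight-channel family. They do not depend on the shape, period or length of the channel.

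\medskip\noindent
(II) {\it The infinite channel has a frozen solution $u_*$ such that, uniformly in $x$,}
\begin{gather}
u_*=U\big(z,\phi(x)-\omega t;w(x)\big)+O(\delta),\qquad \phi'=\kappa(w(x))+O(\delta),
\label{exist}\\
\int_{x_n}^{x_{n+1}}\frac{dx}{c(w(x))}=T+O(\delta),\qquad a_n=h(w(x_n))+O(\delta).
\label{adiab}
\end{gather}

\noindent
(III) {\it There are $d_*,\eta>0$ with the following property. Let $u$ be a frozen solution on $0\le x\le L$, with any conditions at the two ends. Suppose that on each interval $|x-j|\le1$ of the channel, $j\in\mathbb Z$, it is within $d_*$ of some time shift of the straight train of width $w(j)$. Then for some $s$}
\begin{equation}
|u(x,z,t)-u_*(x,z,t+s)|\le C\left(e^{-\eta x}+e^{-\eta(L-x)}\right),\qquad 1\le x\le L-1.
\label{ends}
\end{equation}
{\it In the infinite channel such a solution is a time shift of $u_*$.}

\medskip\noindent
(IV) {\it If the walls have period $\Lambda$, then $u_*$ has the form (\ref{torus}), and $a_n$ is a $\Lambda$-periodic function of $x_n$. There is a $C^1$ diffeomorphism $S$ with $S(x+\Lambda)=S(x)+1$ such that, exactly,}
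\begin{equation}
S(x_{n+1})=S(x_n)+\rho,\qquad \rho=\frac{2\pi}{K\Lambda}.
\label{rot}
\end{equation}
{\it The rotation number $\rho$ is a strictly increasing Lipschitz function of $T$.}

\medskip\noindent
(V) {\it Let $u(0)$ satisfy the wall condition in the infinite channel, and let
$I_0=\sum_j\|u(0)-u_*(0)\|_{C^{1/2}(|x-j|\le1)}$
be small enough. Then $u$ exists for all $t>0$, $\sup_{x,z}|u-u_*|\le CI_0$, and $\sup_{x,z}|u-u_*|\to0$ as $t\to\infty$.}
\medskip

If one drops the error in Eq.~(\ref{adiab}) and sets $c=c_0-c_1\cos kx$, one recovers the position map of Ref.~\cite{source}. By (III), the generator and the far end matter only in boundary layers. By (IV), the front positions fill the unit cell densely for all but countably many $T$. At the exceptional periods the pattern is commensurate with the walls but not locked to them. No Diophantine condition is involved.

We now derive these statements, starting with (I). Let $\tau(x)$ be the time at which a given front reaches $x$, so that $1/c_+\le\tau'\le1/c_-$. The front ahead of it was emitted one period earlier. Hence $\tau(\Pi^n(x))=\tau(x)+nT$, and
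\begin{equation}
(\Pi^n)'(x)=\frac{\tau'(x)}{\tau'(\Pi^n(x))}\in\left[\frac{c_-}{c_+},\frac{c_+}{c_-}\right]\qquad(n\ge0).
\end{equation}
This holds for $x\ge0$, and the bounds extend to all $x$ by periodicity. Following Herman \cite{herman}, put $H_N=N^{-1}\sum_{n=0}^{N-1}[\Pi^n-\Pi^n(0)]$. These maps vanish at $0$, commute with the shift by $\Lambda$ and obey the same derivative bounds. A subsequence therefore converges uniformly to a bi-Lipschitz map $H$. The difference $H_N(\Pi(x))-H_N(x)=[\Pi^N(x)-x]/N$ tends to $\Lambda$ times the rotation number, so $H$ conjugates $\Pi$ to a rotation.

For the last claim of (I), differentiate Eq.~(\ref{torus}) with respect to $\omega$. The function $(x\,dK/d\omega-t)W_\theta+W_\omega$ solves the linearized equation. If $dK/d\omega=0$, it is bounded at $t=0$ and grows linearly in time. This proves (I).

The other results rest on two linear facts. Let $Y$ be the space of $T$-periodic functions with finite parabolic H\"older norm $C^{1/2,1/4}$ over the whole channel. Let $X$ consist of those $r\in Y$ with $r_1\in C^{5/2,5/4}$, $r_1=0$ on the walls and $\partial_tr_2\in Y$. We use the same letters for the corresponding local norms, also for functions that are not periodic. The first fact is that if $P$ is the derivative of ${\cal N}$ at a function bounded in $Y$, and $\lambda$ lies in a bounded subset of ${\rm Re}\,\lambda\ge0$, then for periodic $r$
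\begin{equation}
\|r\|_{X,\,|x-j|\le1}\le C\Big(\|(P+\lambda)r\|_{Y,\,|x-j|\le2}+\sup_{|x-j|\le2}|r_1|\Big).
\label{schauder}
\end{equation}
Indeed, $r_2$ is recovered at each point of space by the operator $(\partial_t+\lambda+\gamma)^{-1}$, which is bounded both in the supremum norm and in $Y$. The $L^p$ estimate then bounds $r_1$ in $Y$, and the Schauder estimate gives the rest \cite{lsu}.

We shall often take a sequence of channels with $\delta\to0$, recenter them at integer points and shift time. A subsequence converges locally to a straight channel. By Eq.~(\ref{schauder}), locally bounded solutions of the linear equations converge along with it. We call this standard compactness device the straight limit.

The second fact concerns the linearization $P_0$ about a straight train.

\medskip\noindent
(L) {\it Let $v$ be a $T$-periodic solution of $(P_0+\lambda)v=0$ with $v_1=0$ on the walls and ${\rm Re}\,\lambda\ge0$, growing at most linearly in $x$. If $\lambda\notin i\omega\mathbb Z$, then $v=0$. If $\lambda=0$, then $v$ is a constant multiple of $U_\theta$.}
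\medskip

\noindent
To see this, write $v=V(x,z,\kappa x-\omega t)$. By parabolic regularity, $V$ is smooth and its derivatives grow at most linearly. Its Fourier transform in $x$ is a tempered distribution with $({\cal L}_{i\xi}-\lambda)\hat V=0$, so it is supported where ${\cal L}_{i\xi}-\lambda$ is not invertible. By (H) this set is empty if $\lambda\notin i\omega\mathbb Z$, and it is $\{0\}$ if $\lambda=0$. In the latter case $V=V^{(0)}+xV^{(1)}$, with
\[
{\cal L}_0V^{(1)}=0,\qquad {\cal L}_0V^{(0)}+2\kappa D\partial_\theta V^{(1)}=0 .
\]
First-order perturbation theory shows that the spectral projection of $2\kappa DU_{\theta\theta}$ on the kernel of ${\cal L}_0$ is $-c_gU_\theta\ne0$. Hence $V^{(1)}=0$, and (L) follows.

To construct $u_*$ we let the phase absorb the neutral mode, one unit interval at a time. Fix a smooth step $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For a bounded sequence $p$, with supremum norm $|p|$, define $\psi_p$ by
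\[
\psi_p(0)=0,\qquad \psi_p'(x)=\sum_jp_j\chi'(x-j),
\]
so that $\psi_p(j+1)-\psi_p(j)=p_j$. Put $\phi(x)=\int_0^x\kappa(w)\,dx'+\psi_p(x)$. Let $U_p$ and $E$ denote $U$ and $U_\theta$ evaluated at $(z,\phi(x)-\omega t;w(x))$, and let $P_p={\cal N}'(U_p)$. Substitution gives, in $Y$,
\begin{equation}
{\cal N}(U_p)=B_pp+O(\delta+|p|^2),\qquad B_pq=-D\left(\psi_q''E+2\kappa\psi_q'\,\partial_\theta E\right).
\label{resid}
\end{equation}
Let $\ell_j(r)=\langle r_1,E_1\rangle/\langle E_1,E_1\rangle$, where the scalar product is taken over $z$ and one period of $t$ at $x=j$. The denominator is positive, since a train with $U_1$ independent of $\theta$ would have $U_2$ independent of $\theta$ too. We claim that, for small $\delta$ and $|p|$, the operator
\begin{equation}
A_p(r,q)=\big(P_pr+B_pq,\ (\ell_j(r))_{j\in\mathbb Z}\big)
\end{equation}
from $X\times\ell^\infty$ to $Y\times\ell^\infty$ has a uniformly bounded inverse.

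Suppose first that the a priori bound fails. Then there is a sequence with $\delta,|p|\to0$, $\|r\|_X+|q|=1$ and $A_p(r,q)\to0$. By Eq.~(\ref{schauder}), $\sup|r_1|+|q|$ stays away from zero. Recentering near a point where it is almost attained, we get in the straight limit a bounded nonzero pair with $P_0r+B_0q=0$ and all $\ell_j(r)=0$. In a straight channel $B_0q=P_0(\psi_qE)$, so (L) shows that $r+\psi_qE$ is a constant multiple of $E$. Applying $\ell_j$, we find that $\psi_q(j)$ equals this constant for every $j$. Hence $q=0$ and $r=0$, a contradiction.

It remains to show that $A_p$ is onto. If the walls and $p$ have an integer period $J$, then $A_p$ commutes with the shift $(x,t)\mapsto(x+J,\,t+\phi(J)/\omega)$. On functions invariant under this shift, $A_p$ is a compact perturbation of
\[
(r,q)\mapsto\Big(\big((\partial_t+1-D_1\nabla^2)r_1-f_{u_2}r_2,\ (\partial_t+\gamma)r_2\big),\ q\Big).
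\]
This map is triangular, and it is invertible by the maximum principle. So $A_p$ has index zero on invariant functions, and being injective it is onto.

For general walls, replace $y_i$ by $y_i\circ\sigma_n$, where $\sigma_n$ has an integer period, equals the identity on $[-n,n]$, and has three derivatives bounded uniformly in $n$. This increases $\delta$ by at most a fixed factor. Cut off $p$ and the data outside $[-n,n]$ and extend them invariantly. The resulting solutions are uniformly bounded, and a local limit as $n\to\infty$ solves the original problem. This proves the claim.

By Eq.~(\ref{resid}), the remainder ${\cal R}(r,p)={\cal N}(U_p+r)-P_pr-B_pp$ satisfies $\|{\cal R}\|_Y\le C(\delta+|p|^2+\|r\|_X^2)$. The map
\[
(r,p)\mapsto A_p^{-1}\big(-{\cal R}(r,p),0\big)
\]
therefore sends the ball $\|r\|_X+|p|\le M\delta$ into itself, for a fixed large $M$ and small $\delta$. This ball is convex, and it is compact for locally uniform convergence of $r$ and termwise convergence of $p$. The map is continuous in that topology, because any limit of images solves the limiting linear problem, whose solution is unique. The Schauder--Tychonoff theorem gives a fixed point, and $u_*=U_p+r$ solves Eq.~(\ref{model}) and satisfies Eq.~(\ref{exist}). Differentiating the equation in $t$ and using Eq.~(\ref{schauder}) shows that each time derivative of $r$ is also $O(\delta)$ in $X$.

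By transversality, the activator on the axis crosses the marking level at a unique time $\tau(x)$ near $\phi(x)/\omega$. This function is $C^1$, and
\begin{equation}
\tau'(x)=\frac1{c(w(x))}+O(\delta).
\end{equation}
The fronts in the snapshot at time $t$ are given by $\tau(x_n)=t+nT$. Together with Eq.~(\ref{exist}) this yields Eq.~(\ref{adiab}) and completes (II).

Next we compare $u_*$ with another frozen pattern, allowing a slightly different frequency $(1+\varepsilon)\omega$. After rescaling time, that pattern is a $T$-periodic solution of ${\cal N}(\tilde u)=-\varepsilon\,\partial_t\tilde u$. Define
\[
d_j=\min_s\ \sup_{|x-j|\le1}|\tilde u(x,z,t)-u_*(x,z,t+s)| ,
\]
where the supremum includes $z$ and $t$, and let $s_j$ be a minimizer. Adjacent intervals overlap, and $U$ has least period $2\pi$. So when the distances are small we have, modulo $T$,
\begin{equation}
|s_{j+1}-s_j|\le C(d_j+d_{j+1}).
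\label{incr}
\end{equation}
We claim that there are $J$ and $C$ such that
\begin{equation}
d_j\le\tfrac12\bar d+C|\varepsilon|,\qquad \bar d=\max_{|i-j|\le J}d_i ,
\label{half}
\end{equation}
whenever $\delta$, $|\varepsilon|$ and $\bar d$ are small enough. Otherwise there is a sequence with $J\to\infty$, with $\delta$, $\bar d$ and $\varepsilon/\bar d$ tending to zero, and with $d_j>\bar d/2$. By Eq.~(\ref{incr}), the function $v=[\tilde u-u_*(t+s_j)]/\bar d$ is $O(1+|x-j|)$. In the straight limit it solves $P_0v=0$, so by (L) it is a multiple of $E$. Such a term is removed by changing $s_j$ by $O(\bar d)$. This gives $d_j=o(\bar d)$, a contradiction.

For $\varepsilon=0$, iterating Eq.~(\ref{half}) shows that $d_j$ decays exponentially with the distance to the nearer end of the channel, and that it vanishes in an infinite channel. Summing Eq.~(\ref{incr}) outward from the midpoint gives Eq.~(\ref{ends}). This proves (III).

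Now let the walls have period $\Lambda$. The function $u_*(x+\Lambda,z,t)$ satisfies the assumptions of (III), so it is a time shift of $u_*$. By continuity $\tau(x+\Lambda)-\tau(x)$ is then a constant $\tau_\Lambda$, and
\[
u_*(x+\Lambda,z,t+\tau_\Lambda)=u_*(x,z,t).
\]
This is Eq.~(\ref{torus}) with $K=\omega\tau_\Lambda/\Lambda$. It also shows that the profile around a front depends only on its position modulo $\Lambda$. Equation (\ref{rot}) holds with $S=\tau/\tau_\Lambda$.

To see how $K$ depends on $\omega$, take for $\tilde u$ the solution (II) at frequency $(1+\varepsilon)\omega$. Equation (\ref{half}) gives $\sup_jd_j\le2C|\varepsilon|$. As $\delta,\varepsilon\to0$, any straight limit $v$ of $[\tilde u-u_*(t+s_j)]/\varepsilon$ grows at most linearly and solves $P_0v=\omega E$. Differentiating the straight family with respect to $\omega$ gives one solution of this equation, and (L) gives all the others:
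\begin{equation}
v=\omega\left(x/c_g+{\rm const}\right)E+\omega U_\omega .
\end{equation}
The activator component of $U_\omega$ vanishes at the marker $(z,\theta)=(1/2,0)$. Since $\partial_tU=-\omega E$, the front is delayed by $\varepsilon[x/c_g+{\rm const}+o(1)]$. The gain of the phase $\omega\tau$ from $j$ to $j+1$ therefore changes by $\omega\varepsilon[1/c_g(w(j))+o(1)]$, uniformly in $j$. Averaging over $j$, and subdividing the frequency interval if necessary, we obtain
\begin{equation}
\frac{K(\omega_2)-K(\omega_1)}{\omega_2-\omega_1}\in\Big[\tfrac12\min c_g^{-1},\ 2\max c_g^{-1}\Big]
\end{equation}
for small $\delta$, the extrema being taken over the rectangle. This completes (IV).

We turn to stability. A perturbation of the phase decays only diffusively. We shall show, however, that the local distance to the time shifts of $u_*$ is square summable over space and time, and that this is enough to control the nonlinearity. The estimate is in the spirit of Kato's smoothing estimates \cite{kato}.

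Write $P={\cal N}'(u_*)$ and $\dot u_*=\partial_tu_*$, so that $P\dot u_*=0$. Let $Q=Q_{jn}$ be the cell $|x-j|\le1$, $|t-nT|\le T$, and let $Q^+$ be the cell $|x-j|\le1$, $|t-nT|\le2T$. Denote the $Y$ norm on $Q$ by $\|\cdot\|_Q$. Suppose that $v$ solves the initial value problem $Pv=G$, with $v_1=0$ on the walls and with $v$ and $G$ vanishing in the past. We claim that there are numbers $t_Q$ such that, with $\Delta_Q=\|v-t_Q\dot u_*\|_{Q^+}$,
\begin{equation}
\sup_Q|t_Q|+\Big(\sum_Q\Delta_Q^2\Big)^{1/2}\le C\sum_Q\|G\|_Q ,
\label{green}
\end{equation}
and that $\sup_j|t_{Q_{jn}}|\to0$ as $n\to\infty$ if the right side is finite.

By a partition of unity, the triangle inequality and dominated convergence, it suffices to treat $G$ of unit norm supported in one cell, say $Q_{00}$. Define the $T$-periodic function
\[
\hat v(\lambda)=\sum_ne^{-\lambda(t+nT)}v(t+nT),
\]
and define $\hat G$ likewise. Solutions of the linearized equation grow at most exponentially. So there is a uniform $\Gamma$ such that, for ${\rm Re}\,\lambda\ge\Gamma$, the series converges, $P+\lambda:X\to Y$ is invertible, and $\hat v=(P+\lambda)^{-1}\hat G$. The function $e^{\lambda t}\hat v$ has period $i\omega$ in $\lambda$. We must continue it to the imaginary axis.

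For small $\lambda$ we first find the mode that continues $\dot u_*$. We look for a solution $e^{\psi_m}V$ of $(P+\lambda)e^{\psi_m}V=0$, where $m$ is a bounded complex sequence, $V=\dot u_*+r$ and all $\ell_j(r)=0$. The equation reads
\begin{equation}
P_{\lambda,m}V\equiv(P+\lambda)V-D\left(\psi_m''+2\psi_m'\partial_x+\psi_m'^2\right)V=0 ,
\label{riccati}
\end{equation}
with $\partial_x$ taken at fixed $y$. It is polynomial in $(r,m,\lambda)$, with uniformly bounded coefficients. Since $\dot u_*=-\omega E+O(\delta)$ in $X$, the derivative of this system at the origin is $A_p(r,-\omega m)$ up to an operator of norm $O(\delta)$. The implicit function theorem gives a solution $(r,m)=O(\lambda)$ on a disk $|\lambda|\le\lambda_0$ that does not depend on $\delta$. It is analytic in $\lambda$, real for real $\lambda$, and unique in a fixed ball.

In a straight channel this solution comes from the critical mode of (H), and every $m_j$ equals
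\[
\nu(\lambda)=-\lambda/c_g+b\lambda^2/c_g^3+O(\lambda^3).
\]
By the straight limit and uniqueness, $m_j(\lambda)-\nu(\lambda;w(j))\to0$ as $\delta\to0$, uniformly in $j$ and on the disk. Cauchy's estimates then give $m_j=-\alpha_j\lambda+b_j\lambda^2+O(\lambda^3)$, with a uniform remainder and with real $\alpha_j$ and $b_j$ between two positive constants. Hence there is $\lambda_1<\min(\lambda_0,\omega/4)$, independent of $\delta$, such that
\begin{equation}
{\rm Re}\,m_j\le-|\lambda|^2/C\qquad({\rm Re}\,\lambda\ge0,\ |\lambda|\le\lambda_1).
\label{damp}
\end{equation}

We now solve the forced problem in the form $\hat v=e^{\psi_m}(\tilde r+\psi V)$, where $\psi=\psi_q+{\rm const}$ and all $\ell_j(\tilde r)=0$. It becomes
\[
P_{\lambda,m}\tilde r+[P_{\lambda,m},\psi_q]V=e^{-\psi_m}\hat G .
\]
The operator acting on $(\tilde r,q)$ is again $A_p(\tilde r,-\omega q)$, up to $O(\delta+|\lambda|)$. Conjugation by the weight $\exp(\eta\sqrt{1+x^2})$ changes it only by $O(\eta)$. So for a fixed small $\eta$, and after reducing $\lambda_0$ and $\lambda_1$, there is an analytic solution with $(\tilde r,q)=O(e^{-\eta|x|})$, and we have $|m|\le\eta/2$. Choose the constant so that $\psi(-\infty)=0$, and put $\beta(\lambda)=\sum_jq_j$. On $|x-j|\le1$ we obtain
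\begin{equation}
\hat v={\bf 1}_{j>0}\,\beta\,e^{\psi_m}V+O(e^{-\eta|j|/2}),
\label{small}
\end{equation}
with a remainder analytic on the disk. By Eq.~(\ref{damp}), this solution is bounded when ${\rm Re}\,\lambda\ge0$ and $|\lambda|\le\lambda_1$.

Consider next the set where $0\le{\rm Re}\,\lambda\le\Gamma$ and ${\rm dist}(\lambda,i\omega\mathbb Z)\ge\lambda_1/4$. It is connected, and it is compact modulo $i\omega$. For small $\delta$ we have $\|r\|_X\le C\|(P+\lambda)r\|_Y$ on this set, since otherwise the straight limit would contradict (L). The method of continuity, started at ${\rm Re}\,\lambda=\Gamma$, shows that $P+\lambda$ is invertible there. The inverse persists in a uniform neighborhood of the set and under conjugation by a weak exponential weight. So $(P+\lambda)^{-1}\hat G$ is analytic in that neighborhood, and it is $O(e^{-\eta'|x|})$ for some $\eta'\in(0,\eta/2]$. By uniqueness it agrees with Eq.~(\ref{small}) where ${\rm Re}\,\lambda\ge0$ and $\lambda_1/4\le|\lambda|\le\lambda_1$.

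On each bounded interval of $x$, the function $\hat v$ is thus analytic up to the imaginary axis, and
\begin{equation}
v(t+nT)=\frac1\omega\int_{-\omega/2}^{\omega/2}e^{i\sigma nT}\,e^{i\sigma t}\hat v(i\sigma)\,d\sigma .
\end{equation}
Let $\zeta(\sigma)$ be a smooth cutoff, equal to $1$ for $|\sigma|\le\lambda_1/2$ and supported in $|\sigma|<\lambda_1$. For $|x-j|\le1$ and $|t|\le2T$, Eq.~(\ref{small}) and $V=\dot u_*+O(\lambda)$ give
\begin{equation}
e^{i\sigma t}\hat v=Z_j(\sigma)+{\bf 1}_{j>0}\,e^{\psi_m(j)}\big[\zeta\beta\,\dot u_*+\sigma\tilde Z_j(\sigma)\big].
\end{equation}
Here $Z_j$ and $\tilde Z_j$ are smooth $\omega$-periodic functions of $\sigma$ with values in the local space $Y$, and $\tilde Z_j$ has the support of $\zeta$. Their $C^2$ norms are $O(e^{-\eta'|j|})$ and $O(1)$, respectively. The same bounds then hold for the sums of the norms of their Fourier coefficients.

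Take $t_{Q_{jn}}$ to be the real part of the $n$th Fourier coefficient of ${\bf 1}_{j>0}\,e^{\psi_m(j)}\zeta\beta$. By Eq.~(\ref{damp}), $|e^{\psi_m(j)}|\le e^{-\sigma^2j/C}$ for $j>0$, so $|t_{Q_{jn}}|\le Cj^{-1/2}$. For each fixed $j$ these numbers tend to zero as $n\to\infty$, and hence they do so uniformly in $j$. Parseval's identity for the scalar factor $\sigma e^{\psi_m(j)}$ on $|\sigma|<\lambda_1$, together with Young's convolution inequality, gives
\begin{equation}
\sum_n\Delta_{Q_{jn}}^2\le Ce^{-2\eta'|j|}+C\,{\bf 1}_{j>0}\int\sigma^2e^{-2\sigma^2j/C}d\sigma\le C(1+|j|)^{-3/2}.
\end{equation}
The right side is summable in $j$, which proves Eq.~(\ref{green}).

For the nonlinear problem we remove the local phase by a change of variables, as is done for homogeneous media \cite{dsss,jz}, except that we shift time rather than space. As long as $u-u_*$ is small in $Y$, define
\[
d_Q=\|u-u_*(t+s_Q)\|_Q\qquad(n\ge1).
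\]
Here $s_Q=0$ for $n\le4$, and for $n\ge5$ the shift $s_Q$ is a minimizer, chosen near zero. The analogue of Eq.~(\ref{incr}) holds for adjacent cells. Let $\bar d_Q$ be the largest $d$ among the cells whose indices differ from those of $Q$ by at most five. Put $\Psi(x,t)=\sum_Qs_Q\zeta_Q$, where $\zeta_Q$ is a translation-invariant smooth partition of unity subordinate to the cells, and set
\begin{equation}
v=\chi(t/T-2)\left[u(x,z,t-\Psi)-u_*+\Psi\dot u_*\right].
\end{equation}
Then $v_1=0$ on the walls, and $v=0$ for $t\le2T$.

Fix a cell with $n\ge4$, and write $s=s_Q$, $\tilde\Psi=\Psi-s$ and $r=u(t-s)-u_*$. Near the cell, $\tilde\Psi$ and its derivatives are $O(\bar d_Q)$, and so is $r$ in $Y$. The function $Pr=F(u_*+r)-F(u_*)-F'(u_*)r$ is quadratic in $r$. Applying the Schauder estimate to this equation and to its time derivatives shows that each time derivative of $r$ is $O(\bar d_Q)$ in $X$ on a neighborhood of $Q^+$. These bounds allow us to compose with the $x$-dependent time shift without losing H\"older regularity. For $t\ge3T$ we have
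\begin{equation}
v=s\dot u_*+r(t-\tilde\Psi)+\big[u_*(t-\tilde\Psi)-u_*+\tilde\Psi\dot u_*\big].
\label{split}
\end{equation}
The first term is annihilated by $P$, and the bracket is $O(\bar d_Q^2)$ in $X$. By the chain rule, $P[r(t-\tilde\Psi)]$ differs from $(Pr)(t-\tilde\Psi)$ by terms that each contain one factor of order $\tilde\Psi$ and one of order $r$, with derivatives. Therefore $G=Pv$ satisfies
\begin{equation}
\|G\|_Q\le C\bar d_Q^{\,2}\qquad(n\ge4).
\label{quad}
\end{equation}

Equation (\ref{split}) also gives $v=s\dot u_*+r+O(\bar d_Q^2)$ on $Q^+$ for $n\ge5$. Comparing this with the definition of $\Delta_Q$, we find $r=(t_Q-s)\dot u_*+O(\Delta_Q+\bar d_Q^2)$, and in particular $|t_Q-s|\le C(\Delta_Q+\bar d_Q)$. When $\Delta_Q\le1$, Taylor's formula then yields
\begin{equation}
d_Q\le\|u-u_*(t+t_Q)\|_Q\le C\big(\Delta_Q+\bar d_Q^{\,2}\big)\qquad(n\ge5).
\label{back}
\end{equation}

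The argument is closed by induction on time. We use local well-posedness in exponentially weighted H\"older norms. It says that a solution starting uniformly close to a time shift of $u_*$ exists for any fixed number of periods, and that their difference near $x=j$ is at most $C\sum_ie^{-|i-j|}$ times the initial difference near $x=i$. In particular, the cells with $n\le10$ contribute at most $CI_0$ to $\sum d_Q$, and those with $n\le3$ contribute at most $CI_0$ to $\sum\|G\|_Q$. Define
\[
{\cal E}_N=\Big(\sum_{n\le N}\sum_jd_{Q_{jn}}^2\Big)^{1/2}+\sup_{n\le N,\,j}\|u-u_*\|_{Q_{jn}} ,
\]
and suppose that ${\cal E}_N\le C_1I_0$ for some $N\ge5$. Comparing $u$ with $u_*(t+s_{Q_{jN}})$ and using Eq.~(\ref{incr}), we get $d_{Q_{jn}}\le C\sum_ie^{-|i-j|/2}d_{Q_{iN}}$ for $N<n\le N+20$. Comparing $u$ with $u_*$ bounds the supremum over the same interval. Hence ${\cal E}_{N+20}\le C{\cal E}_N$.

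Now cut $G$ off smoothly between the times $(N+3)T$ and $(N+4)T$. By causality this does not change $v$ on $Q^+$ for $n\le N+1$. Equations (\ref{green}), (\ref{quad}) and (\ref{back}) give
\begin{equation}
{\cal E}_{N+1}\le C\big(I_0+{\cal E}_{N+20}^2\big)\le CI_0+C'C_1^2I_0^2 .
\end{equation}
For a fixed large $C_1$ and small $I_0$ the right side is at most $C_1I_0$, so the bound holds for all $N$. It follows that $\sum_Q\|G\|_Q$ is finite. Then $t_Q$, $\Delta_Q$ and $\bar d_Q$ all tend to zero as $n\to\infty$, uniformly in $j$, and Eq.~(\ref{back}) completes the proof of (V).

Let us finally check that (H) holds in an excitable medium with Dirichlet walls. Take a FitzHugh--Nagumo system whose linear gain offsets the losses through the walls of a thin channel of width close to $w_*$:
\begin{equation}
\begin{aligned}
\partial_tu_1&=\nabla^2u_1+\Big(\frac{\pi^2}{w_*^2}-a\Big)u_1+\frac{3\pi}8(1+a)u_1^2-\frac43u_1^3-u_2,\\
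\partial_tu_2&=g_0(u_1-\gamma_0u_2),
\end{aligned}
\label{fhn}
\end{equation}
with $u_1=0$ on the walls. Write $w^{-2}=w_*^{-2}+\varsigma$. Projection on the mode $\sin\pi z$ gives the one-dimensional FitzHugh--Nagumo system with the cubic $u(1-u)(u-a)-\pi^2\varsigma u$. We use the following known result for $\varsigma=0$, $0<a<1/2$ and small positive $\gamma_0$ and $g_0$ \cite{ss01,dsss}. The fast pulse is accompanied by trains of all sufficiently long wavelengths. These trains are spectrally stable, their critical spectrum is a small circle touching the imaginary axis quadratically at the origin, and their group velocity is close to the pulse speed. In other words, they satisfy (H) without the variable $z$. Fix one of them.

Eliminate $u_2$ by the bounded operator $g_0(\lambda+g_0\gamma_0-\omega\partial_\theta)^{-1}$. The equation for the profile and the eigenvalue problem can then both be written as $u_1={\cal S}^{-1}(\cdots)$, where the dots contain no derivatives and ${\cal S}$ has the symbol
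\begin{equation}
1+\lambda-i\omega n+(\xi+\kappa n)^2+\pi^2(l^2-1)/w^2
\end{equation}
on the modes $e^{in\theta}\sin l\pi z$. For the profile, $\lambda=\xi=0$. When $l\ge2$, $\lambda$ and $\xi$ are bounded, and $w$ is small, the modulus of the symbol is at least $(n^2+l^2/w^2)/C$. So as $w_*\to0$ the operator ${\cal S}^{-1}$ converges to its $l=1$ part, in norm from $L^2$ to the algebra $H^{3/2}$. The convergence is locally uniform in the complexified parameters.

The profile equation is therefore a $C^1$-small perturbation of the one-dimensional one. With a phase condition, and with $\kappa$ as an unknown, the latter is nondegenerate, because the zero eigenvalue is simple and $c_g\neq0$. The implicit function theorem gives a smooth family of trains for $(\varsigma,\omega)$ in a small rectangle. Since $\partial_\theta$ commutes with ${\cal S}$, the $\theta$ derivatives converge too, so a transversal level crossing and the least period persist.

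For the spectrum it suffices to take $|\xi|\le\kappa/2$. Large $\lambda$ with ${\rm Re}\,\lambda\ge0$ is excluded uniformly, because $\|{\cal S}^{-1}\|_{L^2\to L^2}=O(|\lambda|^{-1/2})$. On bounded sets the eigenvalues converge with their multiplicities, by the operator form of Rouch\'e's theorem \cite{gs}, and the analytic critical branch converges with its derivatives. Hence (H) holds for small $w_*$ and $\varsigma$, and (II)--(V) apply to Eq.~(\ref{fhn}).

In summary, stable wave trains of straight channels give rise to locally unique and nonlinearly stable frozen patterns in every channel of small slope whose widths lie in the stable range. For periodic walls the fronts are placed by an exact rotation whose rotation number varies strictly with the pacing period. Any tongues produced by truncating the return map to a standard circle map are therefore artifacts of the truncation. Under strong modulation we have not proved existence, but a return map for fronts that neither stall nor jump is still conjugate to a rotation. Locking or chaos would need some further ingredient, such as the internal oscillation that produces locking for combustion fronts \cite{frankel}. Two questions remain open. We have not verified (H) for the Oregonator parameters of Ref.~\cite{source}. Nor have we shown that a particular generator launches the train: our results fix the pattern away from the ends once it is launched, and prove its stability in the infinite channel.

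\begin{thebibliography}{99}
\bibitem{meron} E. Meron, Phys. Rep. {\bf 218}, 1 (1992).
\bibitem{martens} S. Martens, J. L\"ober, and H. Engel, Phys. Rev. E {\bf 91}, 022902 (2015); A. Ziepke, S. Martens, and H. Engel, J. Chem. Phys. {\bf 145}, 094108 (2016).
\bibitem{eguiluz} V. M. Egu\'{\i}luz, E. Hern\'andez-Garc\'{\i}a, O. Piro, and S. Balle, Phys. Rev. E {\bf 60}, 6571 (1999).
\bibitem{source} I. Sendi\~na-Nadal, V. P\'erez-Mu\~nuzuri, V. M. Egu\'{\i}luz, E. Hern\'andez-Garc\'{\i}a, and O. Piro, {\it Quasiperiodic patterns in boundary-modulated excitable waves}, arXiv:nlin/0010047.
\bibitem{bh} H. Berestycki and F. Hamel, Commun. Pure Appl. Math. {\bf 55}, 949 (2002).
\bibitem{msu} K. Matthies, G. Schneider, and H. Uecker, Math. Nachr. {\bf 280}, 408 (2007); P. Gurevich and S. Reichelt, Multiscale Model. Simul. {\bf 16}, 833 (2018).
\bibitem{bengel} L. Bengel and B. de Rijk, arXiv:2502.02467.
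\bibitem{hk} L. N. Howard and N. Kopell, Stud. Appl. Math. {\bf 56}, 95 (1977).
\bibitem{dsss} A. Doelman, B. Sandstede, A. Scheel, and G. Schneider, Mem. Am. Math. Soc. {\bf 199}, No. 934 (2009).
\bibitem{defects} B. Sandstede and A. Scheel, SIAM J. Appl. Dyn. Syst. {\bf 3}, 1 (2004).
\bibitem{schneider} G. Schneider, Commun. Math. Phys. {\bf 178}, 679 (1996).
\bibitem{jz} M. A. Johnson and K. Zumbrun, arXiv:1004.0909.
\bibitem{derijk} B. de Rijk, arXiv:2205.04272; J. Alexopoulos and B. de Rijk, J. Differ. Equ. {\bf 457}, 114013 (2026), and arXiv:2508.08637.
\bibitem{herman} M. R. Herman, Publ. Math. IH\'ES {\bf 49}, 5 (1979).
\bibitem{lsu} O. A. Lady\v{z}enskaja, V. A. Solonnikov, and N. N. Ural'ceva, {\it Linear and Quasi-linear Equations of Parabolic Type} (AMS, Providence, 1968).
\bibitem{kato} T. Kato, Math. Ann. {\bf 162}, 258 (1966).
\bibitem{ss01} B. Sandstede and A. Scheel, J. Differ. Equ. {\bf 172}, 134 (2001).
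\bibitem{gs} I. C. Gohberg and E. I. Sigal, Math. USSR Sb. {\bf 13}, 603 (1971).
\bibitem{frankel} M. Frankel and V. Roytburd, arXiv:nlin/0312063.
\end{thebibliography}

\end{document}
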